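\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{defin}{\medskip\noindent{\sc Definition}.}{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}.}{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}.}{\goodbreak\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{The Lyapunov spectrum of twisting dynamics and the gap between the Green bundles: optimal lower and upper bounds}
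\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a locally minimizing measure of a Tonelli flow or of a symplectic twist map, M.-C.~Arnaud used the gap between the Green bundles to compute the sum of the positive Lyapunov exponents and to bound the smallest one from below. We show that the whole spectrum is majorized by the mean of the suitably normalized eigenvalues of this gap. Apart from the number of zero exponents, there is no other constraint: every admissible pair of spectra occurs. For twist maps, we also replace the function $\frac12\log(1+t)$ in Arnaud's lower bound by $\frac12\log\frac{1+t}{1-t}$, which is optimal, and we extend the bound to all the exponents.
\end{abstract}

\tableofcontents

\section{Introduction}
This article determines which Lyapunov spectra are compatible with a given mean gap between the two Green bundles of a conservative twisting dynamics.

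The dynamics is either the flow of a Tonelli Hamiltonian $H$ on $T^*M$, where $M$ is a closed manifold of dimension $d$, or a symplectic twist map $f$ of $\A_d=\T^d\times\R^d$. By a {\em locally minimizing measure} we mean an ergodic Borel probability $\mu$ whose support is compact and consists of locally minimizing orbits. For flows, these are the ergodic measures without conjugate points. Over the support of $\mu$, the images $G_t$ of the vertical converge, as $t\to\pm\infty$, to the Green bundles $G_\pm$. In coordinates, $G_t$ and $G_\pm$ are the graphs of symmetric matrices $S_t$ and $S_\pm$. We call
$$\Delta=S_+-S_-\geq 0$$
the {\em gap}. When no exponent vanishes, $G_-$ and $G_+$ are the stable and unstable Oseledets bundles, and $\Delta$ measures the angle between them.

\begin{nota}
The Lyapunov exponents of $\mu$ are the numbers $\pm\lambda_j$, where $\lambda_1\geq\dots\geq\lambda_d\geq0$, and $r$ is the number of positive ones. The eigenvalues of $\Delta$ are $\delta_1\geq\dots\geq\delta_d$. A bar denotes the mean with respect to $\mu$. For two non-increasing vectors $u,v\in\R^d$, we write $u\prec v$ and say that $v$ {\em majorizes} $u$ if
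$$u_1+\dots+u_k\leq v_1+\dots+v_k\quad(1\leq k\leq d),\qquad\text{with equality for }k=d.$$
In that case $u_k+\dots+u_d\geq v_k+\dots+v_d$ for every $k$.
\end{nota}

Here is what is known. In \cite{A3}, Arnaud expressed $\lambda_1+\dots+\lambda_d$ as an integral involving the two Green bundles. This refines a formula of Freire and Ma\~n\'e \cite{FM}, of which other versions can be found in \cite{CI,GG}. She also proved the lower bounds
\begin{equation}\label{old}
\lambda_r\geq\frac12\int m(H_{pp})\,\delta_r\,d\mu,\qquad\qquad
\lambda_r\geq\frac12\int\log\Big(1+\frac{\delta_r}{C}\Big)d\mu .
\end{equation}
The first one is for flows, and $m(H_{pp})$ is the least eigenvalue of $\partial^2H/\partial p^2$. The second one is for twist maps, and $C$ is a bound for $\|S_1-S_{-1}\|$ on the support of $\mu$. It is proved in \cite{A3} for $r=d$ and in \cite{A4} for every $r\geq1$. Arnaud showed as well that $\Delta$ has rank $r$ almost everywhere \cite{A2,A4}. See \cite{A5} for a survey. We know of no later improvement of (\ref{old}).

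These results concern only the sum of the exponents and the smallest positive one. The next two theorems deal with the whole spectrum.

\begin{thm}\label{thflow}
Let $\mu$ be a locally minimizing measure of a Tonelli flow, and let $\sigma_1(x)\geq\dots\geq\sigma_d(x)\geq 0$ be the eigenvalues of $\frac12H_{pp}(x)\Delta(x)$. Then $\bar\sigma$ has exactly $r$ non-zero entries and
$$\lambda\prec\bar\sigma .$$
\end{thm}

\begin{thm}\label{thmap}
Let $\mu$ be a locally minimizing measure of a twist map $f:(q,p)\mapsto(Q,P)$, and let $B=\partial Q/\partial p$. Write the singular values of $\Delta(fx)^{1/2}B(x)\Delta(x)^{1/2}$ as $2\sinh\theta_1(x)\geq\dots\geq2\sinh\theta_d(x)$. Then $\bar\theta$ has exactly $r$ non-zero entries and
$$\lambda\prec\bar\theta .$$
\end{thm}

In both theorems, the equality for $k=d$ is Arnaud's formula for the sum. Each positive exponent is now bounded on both sides. For flows, we get
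\begin{equation}\label{each}
\frac{\bar\sigma_k+\dots+\bar\sigma_r}{r-k+1}\ \leq\ \lambda_k\ \leq\ \frac{\bar\sigma_1+\dots+\bar\sigma_k}{k}\qquad(1\leq k\leq r),
\end{equation}
and the same holds for maps with $\theta$ in place of $\sigma$. Since $\sigma_r\geq\frac12m(H_{pp})\delta_r$, the case $k=r$ contains the first inequality of (\ref{old}).

The second inequality of (\ref{old}) compares $\Delta(x)$ with $S_1(x)-S_{-1}(x)$. The following theorem uses the same data.

\begin{thm}\label{thlow}
Let $\mu$ be a locally minimizing measure of a twist map. Write the eigenvalues of $(S_1-S_{-1})^{-1}\Delta$, which lie in $[0,1)$, as $\tanh\alpha_1\geq\dots\geq\tanh\alpha_d$. Then, for $1\leq k\leq d$,
$$\sum_{j=k}^d\lambda_j\ \geq\ \sum_{j=k}^d\bar\alpha_j\ \geq\ \frac12\sum_{j=k}^d\int\log\frac{C+\delta_j}{C-\delta_j}\,d\mu .$$
In particular, if $r\geq 1$, the smallest positive exponent satisfies
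\begin{equation}\label{new}
\lambda_r\geq\frac12\int\log\frac{1+\delta_r/C}{1-\delta_r/C}\,d\mu .
\end{equation}
\end{thm}

The right-hand side of (\ref{new}) is always more than twice the bound in (\ref{old}). That bound never exceeds $\frac12\log2$, whereas (\ref{new}) is an equality at the minimizing fixed point of every standard map, however large its exponent is.

Theorems \ref{thflow}, \ref{thmap} and \ref{thlow} have converses.

\begin{thm}\label{thconv}
Let $u,v\in\R^d$ be non-increasing vectors with non-negative entries.
\begin{enumerate}
\item[(a)] Assume that $u\prec v$ and that $u$ and $v$ have the same number $r$ of non-zero entries. Then some analytic Tonelli Hamiltonian on $T^*\T^d$ has a minimizing equilibrium with $\lambda=u$ and $\sigma=v$. If $r<d$, the same values are also obtained along a closed geodesic without conjugate points of an analytic Riemannian metric on $\T^d$.
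\item[(b)] Under the same assumption, some $C^\infty$ twist map of $\A_d$ has a minimizing periodic orbit with $\lambda=u$ and with $\theta=v$ at each of its points.
\item[(c)] Assume only that $\sum_{j\geq k}u_j\geq\sum_{j\geq k}v_j$ for every $k$. Then $(u,v)$ is a limit of pairs $(\lambda,\bar\alpha)$ of minimizing periodic orbits of $C^\infty$ twist maps of $\A_d$.
\end{enumerate}
\end{thm}

Thus the sets of all the pairs $(\lambda,\bar\sigma)$ and of all the pairs $(\lambda,\bar\theta)$ are known exactly, and so is the closure of the set of the pairs $(\lambda,\bar\alpha)$. For instance, each bound in (\ref{each}) is attained for every value of $\bar\sigma$: to get $u$, replace the entries of $\bar\sigma$ that appear in this bound by their average.

Our last result shows that the inequalities of Theorems \ref{thflow} and \ref{thmap} improve when the Oseledets splitting is not orthogonal {\em inside} the unstable bundle $E^u$. We will see that $(v,w)\mapsto(\Delta\, D\pi v\,|\,D\pi w)$ is a scalar product on $E^u$, where $\pi$ is the projection to the base. If $k<r$ and $\lambda_k>\lambda_{k+1}$, write $E^u=E\oplus F$, where the Oseledets bundle $E$ carries $\lambda_1,\dots,\lambda_k$ and $F$ carries $\lambda_{k+1},\dots,\lambda_r$. Let $\nu_k\in(0,1]$ be the product of the sines of the principal angles between $E$ and $F$ for this scalar product.

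\begin{thm}\label{thangle}
Let $\mu$ be a locally minimizing measure, and let $1\leq k<r$ be such that $\lambda_k>\lambda_{k+1}$. For a Tonelli flow,
$$\sum_{j\leq k}\lambda_j\leq\sum_{j\leq k}\bar\sigma_j-\frac12\int(\sigma_k-\sigma_{k+1})(1-\nu_k)\,d\mu ,$$
and the constant $\frac12$ is optimal. For a twist map,
$$\sum_{j\leq k}\lambda_j\leq\sum_{j\leq k}\bar\theta_j-\frac14\int\big(1-e^{-2(\theta_k-\theta_{k+1})}\big)(1-\nu_k)\,d\mu .$$
\end{thm}

Let us say where the ideas come from. The use of $\Delta$ to measure the vectors of $G_+$ is Arnaud's, and so are formulas (\ref{growth}) and (\ref{TtT}) below \cite{A3,A4}. Estimates of partial sums of exponents by means of monotone quadratic forms were developed by Wojtkowski \cite{W}. Theorems \ref{thflow} and \ref{thmap} follow rather quickly when Arnaud's construction is combined with classical matrix inequalities. Theorem \ref{thlow} needs another norm, attached to the middle of each step of the dynamics, together with an inequality of Bhatia and Kittaneh \cite{BK}. Theorem \ref{thconv} relies on two inverse theorems of A.~Horn \cite{H1,H2} and on Ma\~n\'e's Lagrangians \cite{Ma}. For maps, Horn's matrices need not satisfy the twist condition, and this is why we use orbits of long period.

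\section{The Green bundles and a metric on the unstable bundle}\label{sec2}

\begin{nota}
We fix a Riemannian metric $(\cdot|\cdot)$ on $M$, the flat one in the case of $\A_d$, and we use it to identify $T_qM$ with $T_q^*M$. The symplectic form is $\omega=dq\wedge dp$ and the vertical is $V=\ker D\pi$. The dynamics is denoted by $(\Dc_t)$, with $t\in\R$ or $t\in\Z$.

For a linear map $A$ between Euclidean spaces, $A^\top$ is the adjoint, $A^{-\top}=(A^\top)^{-1}$, and $s_1(A)\geq s_2(A)\geq\dots$ are the singular values. The factor by which $A$ multiplies the volumes of a subspace $E$ is $\jac(A|E)$, and $\Pi_E$ is the orthogonal projection onto $E$. If $A$ is symmetric, its eigenvalues are $\ell_1(A)\geq\ell_2(A)\geq\dots$
\end{nota}

\subsection{The cocycle associated with the gap}
A {\em Tonelli Hamiltonian} is a $C^2$ function on $T^*M$ that is superlinear in the fibers and satisfies $H_{pp}>0$. A {\em twist map} of $\A_d$ is defined by $p=-\Phi_1(q,Q)$ and $P=\Phi_2(q,Q)$, where the generating function $\Phi:\R^d\times\R^d\to\R$ is $C^2$, is invariant under the diagonal action of $\Z^d$, and satisfies
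\begin{equation}\label{twist}
(\Phi_{12}\zeta|\zeta)\leq-K\|\zeta\|^2\qquad(\zeta\in\R^d)
\end{equation}
for some $K>0$. Here the subscripts denote partial derivatives. An orbit is (locally) minimizing if each of its finite pieces is a (local) minimum of the action with fixed ends. The action is the integral of the Lagrangian for a flow and $\sum\Phi(q_n,q_{n+1})$ for a map.

Fix a locally minimizing measure $\mu$ and put $G_t(x)=D\Dc_t\,V(\Dc_{-t}x)$. We use the following known facts. For the first one, see \cite{CI,A1} for flows and \cite{BM,A3} for maps. For the second one, see \cite{A2,A3} and \cite[\S1.1]{A4}.
\begin{enumerate}
\item[(G1)] Over the support of $\mu$, the limits $G_\pm=\lim_{t\to\pm\infty}G_t$ exist. They are measurable invariant Lagrangian bundles. Both they and the $G_t$, $t\neq0$, are transverse to $V$, and $S_{-1}<S_-\leq S_+<S_1$. In particular, $\Delta$ is bounded.
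\item[(G2)] If $E^s\oplus E^c\oplus E^u$ is the Oseledets splitting, then almost everywhere $E^s\subset G_-\subset E^s\oplus E^c$ and $E^u\subset G_+\subset E^u\oplus E^c$.
\end{enumerate}

The gap does not depend on the chart. It is the symmetric operator of $T_{\pi x}M$ such that $\omega(v,w)=(D\pi v\,|\,\Delta(x)D\pi w)$ for $v\in G_-(x)$ and $w\in G_+(x)$. Let
$$A_t^\pm(x)=D\pi\circ D\Dc_t(x)\circ(D\pi|_{G_\pm(x)})^{-1}.$$
Since $\omega$ is invariant,
\begin{equation}\label{wronski}
A_t^-(x)^\top\,\Delta(\Dc_tx)\,A_t^+(x)=\Delta(x).
\end{equation}
By this identity and its transpose, both $A_t^\pm(x)$ send $\ker\Delta(x)$ onto $\ker\Delta(\Dc_tx)$. Hence the rank of $\Delta$ is almost everywhere constant, and the following definition makes sense.

\begin{defin}
Let $W(x)\subset T_{\pi x}M$ be the image of $\Delta(x)$. The isomorphisms $T_t^\pm(x):W(x)\to W(\Dc_tx)$ are defined by
$$T_t^\pm(x)\,\Delta(x)^{1/2}=\Delta(\Dc_tx)^{1/2}A_t^\pm(x).$$
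We call $T_t=T_t^+$ the {\em gap cocycle}.
\end{defin}

With this notation, (\ref{wronski}) reads $T_t^-=T_t^{-\top}$.

\subsection{Tonelli Hamiltonians}
Let $\Gamma(x)$ be the restriction of $\frac12\Delta^{1/2}H_{pp}\Delta^{1/2}$ to $W(x)$. It is bounded and positive definite, and its eigenvalues are the non-zero $\sigma_j(x)$.

\begin{lemma}\label{lemflow}
For $z\in W(x)$ and $z_t=T_t(x)z$, we have
\begin{equation}\label{growth}
\frac{d}{dt}\|z_t\|^2=2\,(\Gamma(\Dc_tx)z_t|z_t).
\end{equation}
For a subspace $E$ of $W(x)$ and $E_t=T_t(x)E$, we have
\begin{equation}\label{volume}
\log\jac(T_1(x)|E)=\int_0^1\tr\big(\Gamma(\Dc_tx)\Pi_{E_t}\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We work in dual coordinates near a time $t_0$. The matrices $S_\pm$ are $C^1$ along the orbit, because $G_\pm$ are invariant. Write $z_t=\Delta^{1/2}\xi_+(t)$, where $\xi_+$ is the projection of an orbit of $D\Dc_t$ in $G_+$. Let $\xi_-$ be the projection of the orbit in $G_-$ for which $\xi_-(t_0)=\xi_+(t_0)$. The linearized Hamilton equations give $\dot\xi_+-\dot\xi_-=H_{pp}(S_+-S_-)\xi_+$ at $t_0$. By (\ref{wronski}), $\xi_+^\top(S_+-S_-)\xi_-$ is constant. So, at $t_0$,
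$$\frac{d}{dt}\|z_t\|^2=\frac{d}{dt}\Big(\xi_+^\top(S_+-S_-)(\xi_+-\xi_-)\Big)=\xi_+^\top(S_+-S_-)H_{pp}(S_+-S_-)\xi_+ .$$
This is (\ref{growth}).

Next choose a basis $(z^i)$ of $E$ whose image at time $t_0$ is orthonormal. By polarization of (\ref{growth}), the derivative of $\frac12\log\det\big((z^i_t|z^j_t)\big)$ at $t_0$ is $\sum_i(\Gamma z^i_{t_0}|z^i_{t_0})=\tr(\Gamma\Pi_{E_{t_0}})$. Integrating gives (\ref{volume}).
\end{proof}

\subsection{Twist maps}
For a map we write $T=T_1$, $T^-=T_1^-$ and $A^\pm=A_1^\pm$. We also put
$$R=S_--S_{-1}>0,\qquad L=S_1-S_+>0,$$
so that $S_1-S_{-1}=L+\Delta+R$. In the next lemma, a prime indicates a value at $fx$, and the other values are taken at $x$.

\begin{lemma}\label{lemmap}
We have
\begin{align}
T^\top T&=\one+\Delta^{1/2}R^{-1}\Delta^{1/2}&&\text{on }W,\label{TtT}\\
TT^\top&=\one+\Delta'^{1/2}L'^{-1}\Delta'^{1/2}&&\text{on }W',\label{TTt}\\
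T-T^{-\top}&=\Delta'^{1/2}B\,\Delta^{1/2}&&\text{on }W.\label{sinh}
\end{align}
Exactly $\dim W$ of the numbers $\theta_j$ are non-zero, and their exponentials are the singular values of $T$. In particular, $T$ is bounded and all its singular values exceed $1$.
\end{lemma}

\begin{proof}
Since $Df$ sends $G_{-1}$ to $V'$ and $V$ to $G_1'$, and since it is symplectic,
$$Df(x)=\begin{pmatrix}-BS_{-1}&B\\ *&S_1'B\end{pmatrix},\qquad
Df(x)^{-1}=\begin{pmatrix}B^\top S_1'&-B^\top\\ *&*\end{pmatrix},$$
where $B=-\Phi_{12}^{-1}$. Applying these matrices to the Green bundles, we get
$$A^-=BR,\quad A^+=B(R+\Delta),\quad (A^+)^{-1}=B^\top L',\quad(A^-)^{-1}=B^\top(L'+\Delta').$$
Now use $T^\top=(T^-)^{-1}$ and the definition of $T^\pm$:
\begin{align*}
T^\top T\,\Delta^{1/2}&=\Delta^{1/2}(A^-)^{-1}A^+=\Delta^{1/2}(\one+R^{-1}\Delta),\\
TT^\top\Delta'^{1/2}&=\Delta'^{1/2}A^+(A^-)^{-1}=\Delta'^{1/2}(\one+L'^{-1}\Delta'),\\
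(T-T^{-\top})\Delta^{1/2}&=\Delta'^{1/2}(A^+-A^-)=\Delta'^{1/2}B\Delta .
\end{align*}
This proves the three identities. By (\ref{TtT}), the singular values $s_j$ of $T$ exceed $1$. By the polar decomposition, those of $T-T^{-\top}$ are then the numbers $s_j-s_j^{-1}$. The matrix $\Delta'^{1/2}B\Delta^{1/2}$ is bounded and vanishes on $W^\perp$, so (\ref{sinh}) gives the remaining assertions.
\end{proof}

\begin{remk}
By (\ref{TtT}), the numbers $e^{2\theta_j}$ are also the eigenvalues of $(S_--S_{-1})^{-1}(S_+-S_{-1})$. The determinant of this matrix is the one that appears in Arnaud's formula for the sum. For $d=1$, identities closely related to (\ref{sinh}) occur in the theory of Jacobi matrices; see for example \cite{HKV}.
\end{remk}

\subsection{The exponents of the gap cocycle}
The equality $\dim W=r$ in the next statement is due to Arnaud \cite{A2,A4}. It comes out of the proof at no extra cost.

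\begin{prop}\label{propexp}
Almost everywhere, $J=\Delta^{1/2}D\pi$ is an isomorphism from $E^u$ onto $W$. The Lyapunov exponents of the gap cocycle are $\lambda_1,\dots,\lambda_r$, and $J$ sends each Oseledets subspace of $E^u$ to the Oseledets subspace of $W$ with the same exponent.
\end{prop}

\begin{proof}
Consider $J$ on all of $G_+$. It is bounded, its image is $W$, its kernel is $G_+\cap G_-$, and $J\circ D\Dc_t=T_t\circ J$. By (G2), we have $G_+=E^u\oplus(G_+\cap E^c)$ and $\ker J\subset G_+\cap E^c$. If $W=0$, this gives $E^u=0$ and we are done.

Otherwise, Lemmas \ref{lemflow} and \ref{lemmap} show that $T_t$ and $T_t^{-1}$ are bounded for $0\leq t\leq1$ and that $\|T_1^{-1}\|<1$. So Oseledets' theorem applies to $(T_t)$, and all its exponents are at least $-\int\log\|T_1^{-1}\|d\mu>0$. As $J$ is bounded, every vector of $G_+\setminus\ker J$ grows exponentially. Hence $\ker J=G_+\cap E^c$, and $J:E^u\to W$ is an isomorphism.

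Choose a set $\Omega$ of positive measure on which the inverse of this isomorphism is bounded. For almost every $x$ and every non-zero $v\in E^u(x)$, both $\frac1t\log\|D\Dc_tv\|$ and $\frac1t\log\|T_tJv\|$ have limits as $t\to+\infty$ and as $t\to-\infty$. Computing them along the times at which $\Dc_tx\in\Omega$, we see that they agree.
\end{proof}

When $r=0$ we have $\Delta=0$ almost everywhere, and Theorems \ref{thflow}, \ref{thmap} and \ref{thlow} are trivial. In Sections \ref{sec3} and \ref{sec4} we assume that $r\geq1$.

\section{Partial sums of the exponents and upper bounds}\label{sec3}

\subsection{General facts on matrices and cocycles}
We need the following results on real matrices. The first three can be found in \cite[Chapters II, III and V]{Bh}.
\begin{enumerate}
\item[(M1)] (Ky Fan) If $A$ is symmetric and $\dim E=k$, then $\tr(A\Pi_E)\leq\ell_1(A)+\dots+\ell_k(A)$.
\item[(M2)] If $A\leq A'$, then $\ell_j(A)\leq\ell_j(A')$ for all $j$. If $A,A'>0$, then $\big(\frac{A+A'}2\big)^{-1}\leq\frac12(A^{-1}+A'^{-1})$.
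\item[(M3)] Let $u,v\in\R^k$ be non-increasing, with $\sum_{j\leq i}u_j\leq\sum_{j\leq i}v_j$ for all $i\leq k$. Then $\sum h(u_j)\leq\sum h(v_j)$ for every increasing convex function $h$. If $u\prec v$, then $u$ is a convex combination of rearrangements of $v$.
\item[(M4)] (Bhatia--Kittaneh \cite{BK}) If $X,Y\geq0$, then $s_j(Y^{1/2}X^{1/2})\leq\ell_j\big(\frac{X+Y}2\big)$ for all $j$.
\item[(M5)] (Horn \cite{H1,H2}; see also \cite[\S3.6]{HJ}) If $u\prec v$, there is a real symmetric matrix with diagonal entries $u_j$ and eigenvalues $v_j$. There is also a real matrix with eigenvalues $e^{u_j}$ and singular values $e^{v_j}$.
\end{enumerate}

The next lemma is standard.

\begin{lemma}\label{lemgen}
Let $(N_t)$ be a measurable linear cocycle on a Euclidean bundle of rank $r$ over $(\Dc_t,\mu)$, with $N_t$ and $N_t^{-1}$ bounded for $0\leq t\leq1$. Its exponents $\chi_1\geq\dots\geq\chi_r$ satisfy
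$$\chi\prec\Big(\int\log s_j(N_1)\,d\mu\Big)_{1\leq j\leq r}.$$
If $E$ is a sum of Oseledets subspaces, the sum of the exponents carried by $E$ is $\int\log\jac(N_1|E)\,d\mu$.
\end{lemma}

\begin{proof}
We have $\chi_1+\dots+\chi_k=\lim\frac1n\int\log\|\wedge^kN_n\|d\mu$; see \cite{Le}. By submultiplicativity and the invariance of $\mu$, this is at most $\int\log\|\wedge^kN_1\|d\mu=\sum_{j\leq k}\int\log s_j(N_1)d\mu$. For $k=r$ there is equality, because Jacobians are multiplicative. The last assertion is this equality for the restriction of the cocycle to $E$.
\end{proof}

\subsection{Tonelli Hamiltonians}
\begin{proof}[Proof of Theorem \ref{thflow}]
By Proposition \ref{propexp}, almost everywhere $\sigma_j>0$ exactly when $j\leq r$. For $k\leq r$, formula (\ref{volume}) and (M1) give
$$\sum_{j\leq k}\log s_j(T_1(x))=\max_{\dim E=k}\log\jac(T_1(x)|E)\leq\int_0^1\sum_{j\leq k}\sigma_j(\Dc_tx)\,dt,$$
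with equality for $k=r$. Integrate with respect to $\mu$, and apply Lemma \ref{lemgen} to the gap cocycle, whose exponents are $\lambda_1,\dots,\lambda_r$.
\end{proof}

\subsection{Twist maps}
\begin{proof}[Proof of Theorem \ref{thmap}]
By Lemma \ref{lemmap} and Proposition \ref{propexp}, almost everywhere $\theta_j=\log s_j(T)>0$ for $j\leq r$ and $\theta_j=0$ for $j>r$. It remains to apply Lemma \ref{lemgen} to the gap cocycle.
\end{proof}

We deduce an upper bound that involves only the gap and the twist constant $K$ of (\ref{twist}). We will see in Section \ref{sec4} that it is sharp.

\begin{cor}\label{corup}
For $1\leq k\leq d$, we have $\displaystyle\sum_{j\leq k}\lambda_j\leq\sum_{j\leq k}\int\arsinh\frac{\delta_j}{2K}\,d\mu$.
\end{cor}

\begin{proof}
We may assume that $k\leq r$. By (\ref{twist}), $\|B\|\leq1/K$. Taking the norms of the exterior powers, we get, for all $i\leq k$,
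$$\sum_{j\leq i}\log\sinh\theta_j(x)\leq\sum_{j\leq i}\frac12\Big(\log\frac{\delta_j(x)}{2K}+\log\frac{\delta_j(fx)}{2K}\Big).$$
The function $h(t)=\arsinh(e^t)$ is increasing and convex, since $h'(t)=(1+e^{-2t})^{-1/2}$. By (M3), and then by convexity,
$$\sum_{j\leq k}\theta_j(x)\leq\frac12\sum_{j\leq k}\Big(\arsinh\frac{\delta_j(x)}{2K}+\arsinh\frac{\delta_j(fx)}{2K}\Big).$$
We integrate and use Theorem \ref{thmap}.
\end{proof}

\subsection{The angles inside the unstable bundle}
\begin{proof}[Proof of Theorem \ref{thangle}]
The map $J$ of Proposition \ref{propexp} is an isometry from $E^u$, with the scalar product of the introduction, onto $W$. So we regard $E$ and $F$ as subbundles of $W$, and orthogonal complements are taken in $W$. Put $\Lambda=\lambda_1+\dots+\lambda_k$.

Let $\mathbf e,\mathbf f\in\wedge^kW(x)$ be unit $k$-vectors that represent $E(x)$ and $F(x)^\perp$. Then $|(\mathbf e|\mathbf f)|=\jac(\Pi_{F^\perp}|E)=\nu_k$. For a unit vector $\mathbf g\in\wedge^kW(x)$, put $y=1-(\mathbf e|\mathbf g)^2$ and $y'=1-(\mathbf f|\mathbf g)^2$. The largest eigenvalue of the quadratic form $(\mathbf e|\cdot)^2+(\mathbf f|\cdot)^2$ is $1+\nu_k$. Hence
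\begin{equation}\label{yy}
y+y'\geq1-\nu_k .
\end{equation}
We will compute $\Lambda$ in two ways, on $E$ and on $W/F$.

\smallskip
{\em Flows.} Apply Lemma \ref{lemgen} and (\ref{volume}) to $E$, $F$ and $W$. Since $\Pi_{F^\perp}=\one-\Pi_F$, we obtain
$$\Lambda=\int\tr(\Gamma\Pi_E)\,d\mu=\int\tr(\Gamma\Pi_{F^\perp})\,d\mu .$$
Let $\Gamma^{[k]}=\frac{d}{dt}\big|_{t=0}\wedge^ke^{t\Gamma}$. The two integrands are $(\Gamma^{[k]}\mathbf e|\mathbf e)$ and $(\Gamma^{[k]}\mathbf f|\mathbf f)$. The two largest eigenvalues of the symmetric operator $\Gamma^{[k]}$ are $\Sigma=\sigma_1+\dots+\sigma_k$ and $\Sigma-\gamma$, where $\gamma=\sigma_k-\sigma_{k+1}$. Take for $\mathbf g$ an eigenvector for $\Sigma$. The integrands are then at most $\Sigma-\gamma y$ and $\Sigma-\gamma y'$. By (\ref{yy}), their half-sum is at most $\Sigma-\frac12\gamma(1-\nu_k)$, which gives the inequality. The optimality of the constant is checked at the end of Section \ref{sec51}.

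\smallskip
{\em Maps.} The matrix of $T$ in the splittings $F\oplus F^\perp$ is block triangular, so $\jac(T|W)/\jac(T|F)=\jac(T^{-\top}|F^\perp)^{-1}$. Put $N=\wedge^k(T^\top T)$. Lemma \ref{lemgen} gives
$$\Lambda=\int\frac12\log(N\mathbf e|\mathbf e)\,d\mu=\int-\frac12\log(N^{-1}\mathbf f|\mathbf f)\,d\mu .$$
Now let $\Sigma=\theta_1+\dots+\theta_k$ and $\gamma=\theta_k-\theta_{k+1}$. The two largest eigenvalues of $N$ are $e^{2\Sigma}$ and $e^{2\Sigma-2\gamma}$. Take for $\mathbf g$ an eigenvector for the first one, and put $c=1-e^{-2\gamma}\leq2\gamma$. Then
\begin{align*}
(N\mathbf e|\mathbf e)&\leq e^{2\Sigma}(1-cy)\leq e^{2\Sigma-cy},\\
(N^{-1}\mathbf f|\mathbf f)&\geq e^{-2\Sigma}(1-y'+y'e^{2\gamma})\geq e^{-2\Sigma+2\gamma y'}\geq e^{-2\Sigma+cy'}.
\end{align*}
By (\ref{yy}), the half-sum of the two integrands is at most $\Sigma-\frac c4(1-\nu_k)$.
\end{proof}

\section{The optimal lower bound for twist maps}\label{sec4}
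The matrix $S_1-S_{-1}=L+\Delta+R$ at $x$ involves two steps of the dynamics: $L$ describes the step that arrives at $x$, and $R$ the step that leaves $x$. So we cut each step into two halves, and we group the two halves that are adjacent to $x$.

\begin{nota}
On $W(x)$ we define the symmetric operators
$$X(x)=\big(T(x)^\top T(x)\big)^{-1/2},\qquad Y(x)=\big(T(f^{-1}x)\,T(f^{-1}x)^\top\big)^{-1/2}.$$
By Lemma \ref{lemmap}, we have $0<X<\one$ and $0<Y<\one$, and $X^{-1}$ and $Y^{-1}$ are bounded.
\end{nota}

Since $0\leq\Delta<S_1-S_{-1}$, the numbers $\alpha_j$ are well defined. Almost everywhere, $\alpha_j>0$ exactly when $j\leq r$.

\begin{lemma}\label{lemmean}
For $1\leq j\leq r$, we have $\ell_{r+1-j}\big(\frac{X+Y}{2}\big)\leq e^{-\alpha_j}$ almost everywhere.
\end{lemma}

\begin{proof}
For a positive definite $d\times d$ matrix $N$, let $[N]$ be the inverse of the restriction of $\Delta^{1/2}N^{-1}\Delta^{1/2}$ to $W$. For $z\in W$,
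$$([N]z|z)=\min\{(N\xi|\xi)\ :\ \xi\in\R^d,\ \Delta^{1/2}\xi=z\}.$$
Indeed, the vector $\xi=N^{-1}\Delta^{1/2}[N]z$ satisfies the constraint, is $N$-orthogonal to $\ker\Delta$, and gives this value. The constraint implies $(\Delta\xi|\xi)=\|z\|^2$, and the minimum of a sum is at least the sum of the minima. Therefore
$$[S_1-S_{-1}]\geq[L]+\one+[R].$$
By (\ref{TtT}) at $x$ and (\ref{TTt}) at $f^{-1}x$, we have $[R]=(X^{-2}-\one)^{-1}$ and $[L]=(Y^{-2}-\one)^{-1}$. For $0<s<1$, put
$$g(s)=1+\frac{2}{s^{-2}-1}=\frac1{1-s}+\frac1{1+s}-1 .$$
The first expression of $g$ gives the first inequality below. The second expression, with (M2) applied to $\one\pm X$ and $\one\pm Y$, gives the second one:
$$[S_1-S_{-1}]\ \geq\ \frac{g(X)+g(Y)}2\ \geq\ g\Big(\frac{X+Y}2\Big).$$
By the definition of $\alpha_j$, we have $\ell_{r+1-j}([S_1-S_{-1}])=\coth\alpha_j=g(e^{-\alpha_j})$. Since $g$ is increasing on $(0,1)$, the lemma follows from the first part of (M2).
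\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
Define
$$\widetilde T(x)=Y(fx)^{1/2}\,T(x)\,Y(x)^{-1/2}.$$
This cocycle is conjugate to $T$ by a bounded map with bounded inverse, so its exponents are $\lambda_1,\dots,\lambda_r$.

Write the polar decomposition $T(x)=O\,X(x)^{-1}$, where $O:W(x)\to W(fx)$ is an isometry. Then $Y(fx)=OX(x)O^{-1}$, and so
$$\widetilde T(x)=O\,X(x)^{-1/2}Y(x)^{-1/2},\qquad\widetilde T(x)^{-1}=Y(x)^{1/2}X(x)^{1/2}O^{-1}.$$
By (M4) and Lemma \ref{lemmean}, for $1\leq j\leq r$,
$$\frac1{s_j(\widetilde T)}=s_{r+1-j}(Y^{1/2}X^{1/2})\leq\ell_{r+1-j}\Big(\frac{X+Y}2\Big)\leq e^{-\alpha_j}.$$
Thus $\alpha_j\leq\log s_j(\widetilde T)$, and in particular $\alpha_j$ is essentially bounded. Lemma \ref{lemgen} applied to $\widetilde T$ gives, for $k\leq r$,
$$\sum_{j=k}^r\lambda_j\geq\sum_{j=k}^r\int\log s_j(\widetilde T)\,d\mu\geq\sum_{j=k}^r\bar\alpha_j .$$
The terms of index $j>r$ vanish, so this is the first inequality of the theorem.

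Finally, $\Delta^{1/2}(S_1-S_{-1})^{-1}\Delta^{1/2}\geq\Delta/C$. By (M2), $\tanh\alpha_j\geq\delta_j/C$, that is, $\alpha_j\geq\frac12\log\frac{C+\delta_j}{C-\delta_j}$.
\end{proof}

\begin{remk}
A linear symplectic change of coordinates of $T_x\A_d$ that preserves the vertical transforms $\Delta$ and $S_1-S_{-1}$ by the same congruence, and so it does not change the $\alpha_j$. Hence Theorem \ref{thlow} also holds when $\delta_j$ and $C$ are computed in the coordinates adapted to $G_+$ that are used in \cite{A4}.
\end{remk}

\noindent{\sc Example}. Given $u_1\geq\dots\geq u_d>0$, consider the product of standard maps generated by
$$\Phi(q,Q)=\frac K2\|Q-q\|^2+\frac{K}{2\pi^2}\sum_j(\cosh u_j-1)(1-\cos2\pi q_j).$$
The origin is a minimizing fixed point. There the Jacobi equation is $\xi_{n+1}+\xi_{n-1}=2\diag(\cosh u_j)\xi_n$, so $A^\pm=\diag(e^{\pm u_j})$. Since $B=\one/K$, we get
\begin{gather*}
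\Delta=B^{-1}(A^+-A^-)=2K\diag(\sinh u_j),\\
S_1-S_{-1}=\Phi_{11}+\Phi_{22}=2K\diag(\cosh u_j).
\end{gather*}
Thus $\lambda_j=\alpha_j=\arsinh(\delta_j/2K)=u_j$, and Corollary \ref{corup} is sharp. If all the $u_j$ are equal and $C=2K\cosh u_1$, then $\lambda_d=\artanh(\delta_d/C)$, and $\delta_d/C$ can be any number in $(0,1)$. So the function $\artanh$ in (\ref{new}) cannot be increased at any point.

\section{Realization of the admissible spectra}\label{sec5}
We now prove Theorem \ref{thconv}. In all the examples, the linearized dynamics is the direct sum of a hyperbolic system in the first $r$ degrees of freedom and of the free motion $(\xi,\eta)\mapsto(\xi+t\eta,\eta)$ in the other $d-r$. One of the two factors may be absent. The Green bundles split in the same way. In the second factor $S_t=\one/t$, so the gap and the exponents vanish. In the first factor, the Green bundles are the stable and unstable bundles, by (G2).

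In the proofs of (a) and (b), we apply (M5) to $(u_1,\dots,u_r)\prec(v_1,\dots,v_r)$.

\subsection{Tonelli Hamiltonians}\label{sec51}
\begin{proof}[Proof of Theorem \ref{thconv}(a)]
By (M5), there is a symmetric $r\times r$ matrix $D$ with diagonal entries $2u_j$ and eigenvalues $2v_j$. It is positive definite. Let $Z$ be the upper triangular matrix such that $Z+Z^\top=D$, and let $A_0=D^{-1/2}ZD^{1/2}$. The eigenvalues of $A_0$ are $u_1,\dots,u_r$, and
\begin{equation}\label{lyap}
DA_0+A_0^\top D=D^2 .
\end{equation}
Let $A$ be the $d\times d$ matrix $A_0\oplus0$. We define a vector field on $\T^d$ and a Hamiltonian by
$$b(q)=\frac1{2\pi}A\,(\sin2\pi q_1,\dots,\sin2\pi q_d)^\top,\qquad H(q,p)=\frac12\|p\|^2+(p|b(q)).$$
The corresponding Lagrangian is Ma\~n\'e's Lagrangian $\frac12\|\dot q-b(q)\|^2$. It is non-negative, so $(0,0)$ is a minimizing equilibrium. The linearized equations there are
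\begin{equation}\label{lin}
\dot\xi=A\xi+\eta,\qquad\dot\eta=-A^\top\eta .
\end{equation}
In the first $r$ degrees of freedom, the space $\{\eta=0\}$ is invariant and carries the exponents $u_1,\dots,u_r$. The space $\{\eta=-D\xi\}$ is invariant by (\ref{lyap}), and the second equation of (\ref{lin}) shows that it carries the exponents $-u_1,\dots,-u_r$. Hence $\lambda=u$ and $\Delta=D\oplus0$. As $H_{pp}=\one$, we get $\sigma=v$.

Assume now that $r<d$. Then $b_d=0$, and $b$ does not depend on $q_d$. The metric $dq_d^2+\sum_{i<d}(dq_i-b_i(q)\,dq_d)^2$ has the Hamiltonian
$$\frac12\sum_{i<d}p_i^2+\frac12\big(p_d+(p|b(q))\big)^2 .$$
Let $(e_i)$ be the canonical basis. The line $t\mapsto te_d$ has unit speed, and every curve in $\R^d$ is at least as long as the variation of $q_d$ along it. So this line is minimizing, and it projects to a closed geodesic without conjugate points. At $(q,p)=(te_d+\xi,e_d+\eta)$, the Hamiltonian equals $\frac12+\eta_d+\frac12\|\eta\|^2+(\eta|A\xi)$ up to terms of order three. The linearized equations are thus (\ref{lin}) again, and the same computation applies.
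\end{proof}

In this example the gap cocycle is $T_t=e^{tZ}$. Take $r=2$ and $v_1>u_1>u_2$, and write $Z=\left(\begin{smallmatrix}u_1&c\\0&u_2\end{smallmatrix}\right)$. Then $\sigma_1-\sigma_2=\sqrt{(u_1-u_2)^2+c^2}$, and the eigenvectors of $Z$ are $(1,0)$ and $(c,u_2-u_1)$. So $\nu_1=(u_1-u_2)/(\sigma_1-\sigma_2)<1$, and
$$\lambda_1=\sigma_1-\frac12(\sigma_1-\sigma_2)(1-\nu_1).$$
This shows that the constant $\frac12$ in Theorem \ref{thangle} is optimal.

\subsection{Twist maps}
We begin with a sufficient condition for a periodic sequence of matrices to be a gap cocycle.

\begin{lemma}\label{leminsert}
Let $Z_0,\dots,Z_{m-1}$ be real $r\times r$ matrices, with $r\leq d$. Assume that all their singular values exceed $1$ and that each $Z_n-Z_n^{-\top}$ has a positive definite symmetric part. Then some $C^\infty$ twist map of $\A_d$ has a minimizing orbit $(x_n)$ of period $m$ along which $\Delta(x_n)=\one_r\oplus0$ and $T(x_n)=Z_n$.
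\end{lemma}

\begin{proof}
Define the $d\times d$ matrices $\hat Z_n=Z_n\oplus\one$ and $N_n=(Z_nZ_n^\top-\one)^{-1}\oplus\one>0$. Consider the non-negative quadratic forms in $z=(\xi,\xi')\in\R^{2d}$
$$\Psi(z)=\frac12\|\xi'-\xi\|^2,\qquad\Psi^n(z)=\frac12\big(N_n(\xi'-\hat Z_n\xi)\,\big|\,\xi'-\hat Z_n\xi\big).$$
The mixed derivative of $\Psi^n$ is $-\hat Z_n^\top N_n=-B_n^{-1}$, where $B_n=(Z_n-Z_n^{-\top})\oplus\one$. The symmetric part of $B_n$ is positive definite, hence so is that of $B_n^{-1}$. Thus $\Psi$ and all the $\Psi^n$ satisfy (\ref{twist}) with a common constant $K>0$.

Let $\chi:\R\to[0,1]$ be a smooth function equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\chi_\varepsilon(z)=\chi(\varepsilon\log\|z\|)$. This function is equal to $1$ near $0$, it vanishes for $\|z\|\geq e^{-1/\varepsilon}$, and
$$\|z\|\,\|D\chi_\varepsilon(z)\|+\|z\|^2\|D^2\chi_\varepsilon(z)\|=O(\varepsilon)$$
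uniformly in $z$.

Let $\rho=e_1/m$, and consider the points $c_{n,l}=(n\rho+l,(n+1)\rho+l)$ for $0\leq n<m$ and $l\in\Z^d$. For small $\varepsilon$, the closed balls of radius $e^{-1/\varepsilon}$ centered at these points are disjoint. We set $\Phi(q,Q)=\frac12\|Q-q-\rho\|^2$ outside the balls, and
$$\Phi(c_{n,l}+z)=(1-\chi_\varepsilon(z))\Psi(z)+\chi_\varepsilon(z)\Psi^n(z)$$
inside them. The function $\Phi$ is smooth and invariant under the diagonal action of $\Z^d$. In the balls, $D^2\Phi=(1-\chi_\varepsilon)D^2\Psi+\chi_\varepsilon D^2\Psi^n+O(\varepsilon)$. So, for small $\varepsilon$, $\Phi$ satisfies (\ref{twist}) with the constant $K/2$, and it generates a twist map.

We have $\Phi\geq0$ and $\Phi(n\rho,(n+1)\rho)=0$ for all $n\in\Z$. Hence the points $x_n=(n\rho,0)$ form a minimizing orbit of period $m$. The derivative at $x_n$ is generated by $\Psi^n$, so it is
$$(\xi,\eta)\mapsto(\hat Z_n\xi+B_n\eta,\ \hat Z_n^{-\top}\eta).$$
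In the first $r$ degrees of freedom, it sends $(\xi,0)$ to $(Z_n\xi,0)$ and $(\xi,-\xi)$ to $(Z_n^{-\top}\xi,-Z_n^{-\top}\xi)$. So $\{\eta=0\}$ is the unstable bundle and $\{\eta=-\xi\}$ is the stable one. This gives $\Delta(x_n)=\one_r\oplus0$ and $T(x_n)=Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconv}(b)]
If $r=0$, take a fixed point of $(q,p)\mapsto(q+p,p)$. Otherwise, (M5) gives a real $r\times r$ matrix $Z$ with eigenvalues $e^{u_j}$ and singular values $e^{v_j}$. Write $Z=OU$, with $O$ orthogonal and $U$ symmetric positive definite. As the orthogonal group is compact, there is an integer $m\geq1$ such that
$$\|O^m-\one\|\sinh v_1<\sinh v_r .$$
Put $U_n=O^{-n}UO^n$, and define
$$Z_n=U_n\quad(0\leq n<m-1),\qquad Z_{m-1}=O^mU_{m-1}.$$
Each $Z_n$ has the singular values $e^{v_j}$. The symmetric matrices $U_n-U_n^{-1}$ have the eigenvalues $2\sinh v_j>0$. By the choice of $m$, the matrix $Z_{m-1}-Z_{m-1}^{-\top}=O^m(U_{m-1}-U_{m-1}^{-1})$ has a positive definite symmetric part too.

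So Lemma \ref{leminsert} applies, and Lemma \ref{lemmap} shows that $\theta=v$ along the orbit. Finally $U_{m-1}\cdots U_0=O^{-m}(OU)^m$, so that $Z_{m-1}\cdots Z_0=Z^m$. Hence $\lambda=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconv}(c)]
After adding the same small positive number to all the entries of $u$ and $v$, we may assume that they are positive. Let $c=\sum u_j-\sum v_j\geq0$. The hypothesis gives $u\prec v+ce_1$. By (M3), we can write
$$u=\sum_{i=1}^It_iv^i+\beta ,$$
where $t_i>0$, $\sum t_i=1$, the $v^i$ are rearrangements of $v$, and $\beta$ has non-negative entries.

Let $N$ be a large integer. Form a periodic sequence $(w_n)$ of vectors whose period consists of $\lfloor Nt_i\rfloor$ consecutive copies of $v^i$, for $i=1,\dots,I$, followed by the single vector $v+N\beta$. The length of the period is $m=N+O(1)$. Apply Lemma \ref{leminsert} with $r=d$ and $Z_n=\exp(\diag w_n)$. The positive exponents of the orbit are the entries of $\frac1m\sum_{n=0}^{m-1}w_n$, and this vector tends to $u$ as $N\to\infty$.

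Since $\Delta=\one$, formulas (\ref{TtT}) and (\ref{TTt}) give
$$(S_1-S_{-1})(x_n)=\frac12\diag(\coth w_{n-1}+\coth w_n),$$
where $\coth$ acts on each entry. For all $n$ in a period except at most $I+1$, the vectors $w_{n-1}$ and $w_n$ are the same rearrangement of $v$, and then $\alpha(x_n)=v$. For the other $n$, at least one of these two vectors is a rearrangement of $v$. Then $(S_1-S_{-1})(x_n)\geq\frac12(1+\coth v_1)\one$, and as $\coth v_1>1$, this bounds $\alpha(x_n)$ independently of $N$. Therefore $\bar\alpha\to v$.
\end{proof}

\end{document}
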